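\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}

\title[An elementary proof of the B\'ezout type inequality]{An elementary proof of the B\'{e}zout type inequality for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's B\'ezout type inequality for mixed volumes, and of the reverse Khovanskii-Teissier inequality on which it rests. We pass to an extremal convex subset and apply induction on the dimension to its faces. The argument uses neither mass transport nor algebraic geometry.
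\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
B\'ezout's theorem bounds the degree of an intersection of hypersurfaces by the product of their degrees. For generic hypersurfaces with given Newton polytopes, all these degrees are mixed volumes up to a factor $n!$. This led Soprunov and Zvavitch \cite{SZ16} to the inequality
\begin{equation*}
  V(K_1,\dots,K_r,\Delta^{n-r})\vol(\Delta)^{r-1}\leq\prod_{i=1}^r V(K_i,\Delta^{n-1})
\end{equation*}
for convex bodies $K_i\subset\mathbb{R}^n$ and an $n$-simplex $\Delta$. They also studied the constant that is needed when $\Delta$ is replaced by an arbitrary convex body. Xiao \cite{Xia19} improved their constant and allowed each $K_i$ to occur with a multiplicity.

\subsection{Main Result}
This note gives an elementary proof of Xiao's theorem.

\begin{thrm}[{\cite[Theorem 1.1]{Xia19}}]\label{main thrm}
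Let $K_1,\dots,K_r,D$ be convex bodies in $\mathbb{R}^n$, and let $a_1,\dots,a_r$ be non-negative integers whose sum $|a|$ is at most $n$. For each $1\leq \ell\leq r$,
\begin{equation*}
 \binom{n}{a_\ell} V(K_1^{a_1},\dots,K_r^{a_r},D^{n-|a|})\vol(D)^{r-1}\leq\prod_{i=1}^r\binom{n}{a_i}V(K_i^{a_i},D^{n-a_i}).
\end{equation*}
\end{thrm}

When every $a_i$ equals $1$, the theorem reads as follows.

\begin{cor}
If $r\leq n$, then all convex bodies $K_1,\dots,K_r,D$ in $\mathbb{R}^n$ satisfy
\begin{equation*}
 V(K_1,\dots,K_r,D^{n-r})\vol(D)^{r-1}\leq n^{r-1}\prod_{i=1}^r V(K_i,D^{n-1}).
\end{equation*}
\end{cor}

Xiao obtains the theorem by iterating the \emph{reverse Khovanskii-Teissier inequality}, due to Lehmann and Xiao \cite[Theorem 5.9]{LX17} and extended in \cite{Xia19} to the form below. All the difficulty lies in this inequality, and our contribution is a new proof of it.

\begin{prop}\label{prop rkt}
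Let $0\leq k\leq n$. All convex bodies $K,L,M_1,\dots,M_{n-k}$ in $\mathbb{R}^n$ satisfy
\begin{equation}\label{eq rkt}
 \vol(L)V(K^k,M_1,\dots,M_{n-k})\leq\binom{n}{k}V(K^k,L^{n-k})V(L^k,M_1,\dots,M_{n-k}).
\end{equation}
\end{prop}

\begin{rmk}
The earlier proofs of (\ref{eq rkt}) known to us follow two routes. The analytic route of \cite{LX17, Xia19} is modelled on \cite{ADM99}; see \cite[Section 3.3]{ACO26} for a recent account and a refinement. It uses the existence and regularity of Brenier maps, a formula for mixed volumes in terms of Hessians, and an inequality for mixed discriminants. The algebraic route proves the inequality for nef divisors, by Yau's theorem \cite{LX17}, multipoint Okounkov bodies \cite{JL23} or restricted volumes \cite{HMWX26}, and then specializes to toric varieties.
\end{rmk}

\begin{rmk}
Two lighter arguments prove related statements, but not (\ref{eq rkt}). Hu and Xiao \cite{HX24} use the Alexandrov-Fenchel inequality to get the constant $2^{k(n-k)}$ in place of $\binom{n}{k}$. Artstein-Avidan, Chor and Ostrover \cite{ACO26} adapt the solution of Godbersen's conjecture by Kotrbat\'y and Mouamine \cite{KM26} to get the variant in which $K$ is replaced by $-K$ on the left hand side only.
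\end{rmk}

Our idea is the following. After rescaling $K$, inequality (\ref{eq rkt}) says that if
\begin{equation*}
 \binom{n}{k}V(K^k,L^{n-k})<\vol(L),
\end{equation*}
then replacing $K^k$ by $L^k$ cannot decrease a mixed volume. We shrink $L$ to an extremal convex subset $P$. Since nothing is gained by cutting a thin slab off $P$, the relevant faces of $K$ and $P$ satisfy the same hypothesis in dimension $n-1$. Induction and a sum over these faces finish the proof. We need only the basic properties of mixed volumes and Blaschke's selection theorem; even the Brunn-Minkowski inequality is not used.

The use of an extremal subset is borrowed from Petridis' proof of the Pl\"unnecke-Ruzsa inequalities \cite{Pet12}, and $P$ is a mixed volume analogue of a Cheeger set. Induction through faces and the displacement of a facet are classical devices; the latter was applied to B\'ezout inequalities in \cite{SSZ16}.

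\subsection{Organization}
Section \ref{sec prel} collects the textbook facts that we use. Section \ref{sec proof} contains the proofs, followed by a comment on the constant.

\section{Preliminaries}\label{sec prel}

\subsection{Mixed volumes}
Our reference is \cite[Sections 1.8 and 5.1]{Sch14}. A convex body is a non-empty compact convex set, possibly with empty interior. In the Hausdorff metric, polytopes are dense among convex bodies, and the convex bodies contained in a given one form a compact space (Blaschke's selection theorem).

The mixed volume $V$ is the symmetric function of $n$ convex bodies in $\mathbb{R}^n$ that is Minkowski linear in each entry and satisfies $V(K,\dots,K)=\vol(K)$. It is non-negative and continuous. In each entry it is translation invariant and increasing under inclusion. We write $K^k$ for $k$ entries equal to $K$.

\subsection{Mixed area measures}
For a unit vector $u$, the support function and the face of $K$ in direction $u$ are
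\begin{equation*}
 h_K(u)=\max_{x\in K}\langle x,u\rangle,\qquad F_uK=\{x\in K:\langle x,u\rangle=h_K(u)\}.
\end{equation*}
After a translation we regard $F_uK$ as a convex body in $u^\perp\cong\mathbb{R}^{n-1}$, where volume and mixed volume are denoted by $\vol_{n-1}$ and $v$. We apply $F_u$ to a list of bodies entry by entry.

Let $n\geq2$. Every list $\mathcal{C}$ of $n-1$ convex bodies has a \emph{mixed area measure} $S_{\mathcal{C}}$. This is a finite non-negative measure on the unit sphere such that
\begin{equation}\label{eq area}
 V(\mathcal{C},A)=\frac1n\int h_A\,dS_{\mathcal{C}},\qquad S_{\mathcal{C}}(\{u\})=v(F_u\mathcal{C})
\end{equation}
for every convex body $A$ and unit vector $u$. If $\mathcal{C}$ consists of polytopes, then $S_{\mathcal{C}}$ has finite support. The first formula is in \cite[Theorem 5.1.7]{Sch14}. The second is the polarization of the fact that the surface area measure of a body $C$ has mass $\vol_{n-1}(F_uC)$ at $u$, since $F_u$ is Minkowski linear.

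\section{B\'ezout type inequality}\label{sec proof}

\subsection{Proof of Proposition \ref{prop rkt}: using an extremal subset}
We first record the effect of cutting off a thin slab.

\begin{lem}\label{lem cut}
Let $1\leq k<n$, let $K,P\subset\mathbb{R}^n$ be convex bodies with $\vol(P)>0$, and let $u$ be a unit vector. Put $P_t=\{x\in P:\langle x,u\rangle\leq h_P(u)-t\}$. As $t\downarrow0$,
\begin{align*}
 \vol(P)-\vol(P_t)&=t\vol_{n-1}(F_uP)+o(t),\\
 V(K^k,P^{n-k})-V(K^k,P_t^{n-k})&\geq t\,\frac{n-k}{n}\,v\big((F_uK)^k,(F_uP)^{n-1-k}\big)+o(t).
\end{align*}
\end{lem}

\begin{proof}
Fix $y\in P$ with $d:=h_P(u)-\langle y,u\rangle>0$. For $0\leq t\leq d$ we have $h_{P_t}(u)=h_P(u)-t$, and $F_uP_t$ is the section of $P$ at this height. These sections converge to $F_uP$ as $t\downarrow0$, because they contain $(1-\frac td)F_uP+\frac td y$ and all their limit points lie in $F_uP$. Fubini's theorem now gives the first formula.

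For the second, replace the $n-k$ copies of $P$ by $P_t$ one at a time. At each step the other entries form a list $\mathcal{C}=(K^k,P^j,P_t^{n-1-k-j})$. Since $h_P\geq h_{P_t}$, keeping only the atom at $u$ in (\ref{eq area}) gives
\begin{equation*}
 V(\mathcal{C},P)-V(\mathcal{C},P_t)=\frac1n\int(h_P-h_{P_t})\,dS_{\mathcal{C}}\geq\frac tn\,v(F_u\mathcal{C}).
\end{equation*}
Add these $n-k$ inequalities and use $F_uP_t\to F_uP$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem key}
Let $1\leq k\leq n$. Let $K,M_1,\dots,M_{n-k}$ be polytopes and $L$ a convex body in $\mathbb{R}^n$. If $\binom nk V(K^k,L^{n-k})<\vol(L)$, then
\begin{equation*}
 V(K^k,M_1,\dots,M_{n-k})\leq V(L^k,M_1,\dots,M_{n-k}).
\end{equation*}
\end{lem}

\begin{proof}
We fix $k$ and use induction on $n$. For $n=k$ the hypothesis is $\vol(K)<\vol(L)$, which gives the conclusion.

Let $n>k$. Write $\mathcal{M}=(M_1,\dots,M_{n-1-k})$ and $N=M_{n-k}$, and translate $N$ so that $h_N\geq0$. Let $U$ be the support of $S_{(K^k,\mathcal{M})}$, a finite set. For convex bodies $Q\subseteq L$ define
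\begin{equation*}
 \Psi(Q)=\vol(Q)-\binom nk V(K^k,Q^{n-k})-\varepsilon\sum_{w\in U}h_Q(w).
\end{equation*}
Here $\varepsilon>0$ is so small that, for every $Q\subseteq L$, the last term has absolute value less than $\delta/2$, where $\delta=\vol(L)-\binom nk V(K^k,L^{n-k})>0$. By compactness, $\Psi$ attains its maximum at some $P\subseteq L$, and
\begin{equation*}
 \vol(P)>\Psi(P)-\delta/2\geq\Psi(L)-\delta/2>0.
\end{equation*}

Fix $u\in U$ and cut $P$ in direction $u$ as in Lemma \ref{lem cut}. The cut lowers $\sum_{w\in U}h_P(w)$ by at least $t$. Since $\frac{n-k}{n}\binom nk=\binom{n-1}{k}$, maximality gives
\begin{align*}
 0&\leq\Psi(P)-\Psi(P_t)\\
 &\leq t\left(\vol_{n-1}(F_uP)-\binom{n-1}{k}v\big((F_uK)^k,(F_uP)^{n-1-k}\big)-\varepsilon\right)+o(t).
\end{align*}
Dividing by $t$ and letting $t\downarrow0$, we find
\begin{equation}\label{eq face}
 \binom{n-1}{k}v\big((F_uK)^k,(F_uP)^{n-1-k}\big)<\vol_{n-1}(F_uP).
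\end{equation}
This is the hypothesis of the lemma for the polytope $F_uK$ and the body $F_uP$ in dimension $n-1$. Hence, by induction,
\begin{equation*}
 v\big((F_uK)^k,F_u\mathcal{M}\big)\leq v\big((F_uP)^k,F_u\mathcal{M}\big)\qquad\text{for every }u\in U.
\end{equation*}
Using (\ref{eq area}), $h_N\geq0$ and $P\subseteq L$, we conclude that
\begin{align*}
 V(K^k,\mathcal{M},N)&=\frac1n\sum_{u\in U}h_N(u)\,v\big((F_uK)^k,F_u\mathcal{M}\big)\\
 &\leq\frac1n\sum_{u\in U}h_N(u)\,v\big((F_uP)^k,F_u\mathcal{M}\big)\\
 &\leq V(P^k,\mathcal{M},N)\leq V(L^k,\mathcal{M},N).\qedhere
\end{align*}
\end{proof}

\begin{rmk}
The term with $\varepsilon$ makes (\ref{eq face}) strict, and thus forces $P$ to have an $(n-1)$-dimensional face in every direction of $U$. We do not need $P$ to be a polytope, nor any other information about its boundary.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop rkt}]
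The cases $k=0$ and $\vol(L)=0$ are trivial, so we exclude them. By continuity we may assume that $K$ and the $M_i$ are polytopes. For any $\lambda>\binom nk V(K^k,L^{n-k})/\vol(L)$, Lemma \ref{lem key} applies to $\lambda^{-1/k}K$ and yields
\begin{equation*}
 V(K^k,M_1,\dots,M_{n-k})\leq\lambda\,V(L^k,M_1,\dots,M_{n-k}).
\end{equation*}
Taking the infimum over $\lambda$ proves (\ref{eq rkt}).
\end{proof}

\subsection{Proof of Theorem \ref{main thrm}: iterating Proposition \ref{prop rkt}}
This last step is the same as in \cite{Xia19}.

\begin{proof}
By symmetry we may take $\ell=1$. Put
\begin{equation*}
 W_i=V(K_1^{a_1},\dots,K_i^{a_i},D^{n-a_1-\dots-a_i}),\qquad c_i=\binom{n}{a_i}V(K_i^{a_i},D^{n-a_i}).
\end{equation*}
For $2\leq i\leq r$, apply (\ref{eq rkt}) with $k=a_i$, $K=K_i$, $L=D$, and the other $n-a_i$ entries of $W_i$ as the $M_j$. This gives $\vol(D)W_i\leq c_iW_{i-1}$. Since $\binom{n}{a_1}W_1=c_1$, we obtain
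\begin{equation*}
 \binom{n}{a_1}W_r\vol(D)^{r-1}\leq c_1c_2\cdots c_r.\qedhere
\end{equation*}
\end{proof}

\subsection{Optimal constant}
A standard example shows that the constant produced by the induction is the best possible one.

\begin{exmple}
Let $K=[0,1]^k\times\{0\}$, $M=\{0\}\times[0,1]^{n-k}$ and $D=[0,1]^n$. From $\vol(sK+tM+pD)=(s+p)^k(t+p)^{n-k}$ we read off
\begin{equation*}
 V(K^k,M^{n-k})=V(K^k,D^{n-k})=V(D^k,M^{n-k})=\binom nk^{-1}.
\end{equation*}
So equality is attained in (\ref{eq rkt}), and in Theorem \ref{main thrm} when $r=2$ and $|a|=n$.
\end{exmple}

\begin{rmk}
For other values of the parameters, the algebraic route can give better constants than those of Theorem \ref{main thrm}; see \cite{JL23, HX24, HMWX26}. We do not reprove these later refinements, nor the analogue of the theorem for nef divisors.
\end{rmk}

\end{document}
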